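\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mt}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{On subcanonical divisors, cones and Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Poi and Zucconi characterised, by means of Fermat hypersurfaces, the subcanonical varieties of dimension $>1$ with a crepant resolution which are divisors on a variety of minimal degree. We give a short proof of their theorem. The only property of the singularities that it uses is that they are Cohen-Macaulay.
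\end{abstract}
\maketitle

\section{Introduction}

By the Enriques-Petri-Babbage Theorem, a canonical curve whose ideal is not generated by quadrics lies on a surface of minimal degree, see \cite[\S III.3]{ACGH}. De Poi and Zucconi showed in \cite{DZ1} that this surface can be detected by apolarity; see also \cite{BCN}. They went on to subcanonical curves in \cite{DZ2} and to higher dimension in \cite{DZ}. This paper gives a simpler proof of the main result of \cite{DZ}.

Let $X\subset\p^N$ be a variety of dimension $k-1$, with homogeneous coordinate ring $S_X$. It is \emph{$s$-subcanonical} if $\omega_X\cong\OO_X(s)$. It is \emph{arithmetically Cohen-Macaulay} (aCM), or \emph{arithmetically Gorenstein} (aG), if $S_X$ has the corresponding property. As in \cite{DZ}, it is \emph{$s$-subcanonically regular} if it is $s$-subcanonical and aG, with normal Gorenstein canonical singularities. In that case the quotient of $S_X$ by $k$ general linear forms $\eta=(\eta_1,\dotsc,\eta_k)$ is the apolar ring of a form $F_\eta$ in $N-k+1$ variables, called its \emph{Macaulay polynomial}.

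\begin{mt}[De Poi-Zucconi]
Let $k>2$ and $s+k>2$. Let $(X,\cL)$ be a polarised variety of dimension $k-1$, embedded in $\p^N$ by $|\cL|$, which is $s$-subcanonical and has a crepant resolution. Then the following are equivalent:
\begin{enumerate}
\item $X$ is a codimension one subvariety of a rational normal scroll, of a quadric, or of a cone over the Veronese surface $v_2(\p^2)$;
\item $X$ is $s$-subcanonically regular and, for general $\eta_1,\dotsc,\eta_k\in H^0(X,\cL)$, the form $F_\eta$ defines a Fermat hypersurface of degree $s+k$.
\end{enumerate}
\end{mt}

See Theorem \ref{main} for a more general statement. There are two substantial points.

The first is that (1) forces $X$ to be aCM. In \cite[\S\S 3.3--3.5]{DZ} quadrics, Veronese cones and scrolls are treated in turn. Most of the work concerns singular scrolls: the class of the strict transform of $X$ on a resolution of the scroll is determined, in two cases according to the codimension of the vertex, and its cohomology is then computed. We treat all cones at once, without finding the class of $X$. Translation in the direction of the vertex acts trivially on the class group of the affine cone, and this carries the Cohen-Macaulay property from a point over the vertex to the origin (Lemma \ref{cone}). Only smooth quadrics and smooth scrolls remain, and for the latter two intersection numbers suffice.

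The second point is to construct the variety of minimal degree from (2). In \cite{DZ} this is done through curve sections, Clifford's Theorem and Castelnuovo's Lemma. We check instead that the linear relations among the quadrics apolar to a Fermat form lift to $\p^N$ (Proposition \ref{lift}). This also covers $s+k=3$, where Castelnuovo's Lemma is not available; see Remark \ref{cubic}.

Divisors on varieties of minimal degree were studied earlier by Nagel \cite{Na} and Ferraro \cite{Fe}. In particular, integral divisors are known to be aCM on Veronese cones and on quadrics of rank $\ge5$ \cite[Proposition 2.9]{Na}, and on scrolls whose vertex has codimension two \cite[Example 5.2]{Fe}. We do not use these results. Lemma \ref{cone} is a variant of the familiar fact that a cone is Cohen-Macaulay at its vertex only if its base is aCM. Lifting relations is the standard way of proving flatness, and the relations used here are modelled on Petri's for canonical curves, see \cite[\S III.3]{ACGH} and \cite{Sch}. For canonical curves, the sufficiency of a single Fermat form $F_\eta$ was noticed in \cite{DZ1}. The apolarity step, Proposition \ref{fermat}, is the argument of \cite{DZ}, included for completeness.

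\section{Preliminaries}

The ground field is $\CC$, and varieties are reduced and irreducible. We write $T$ for the homogeneous coordinate ring of $\p^N$, $I_X\subset T$ for the ideal of $X$, and $S_X=T/I_X$. Throughout, $X$ has dimension $k-1\geq1$, and
\[
f:=N-k+1.
\]

\subsection{Varieties of minimal degree}
We use the following classical facts, see \cite{EH}. A non-degenerate variety $Y\subset\p^N$ of dimension $k$ has degree at least $f$, and it is \emph{of minimal degree} if equality holds. By the theorem of del Pezzo and Bertini, these varieties are the quadrics, the rational normal scrolls, and the Veronese surface and the cones over it. As in \cite{DZ}, $\p^k$ counts as the scroll $S_{0,\dotsc,0,1}$. In every case $S_Y$ is a normal Cohen-Macaulay domain. If $k>2$ and $Y$ is not a cone, then $Y$ is a smooth quadric or a smooth scroll.

\subsection{Arithmetically Gorenstein varieties}
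Recall that $X$ is aCM if and only if $H^i(\p^N,\II_X(j))=0$ for $1\le i\le k-1$ and all $j\in\ZZ$. The next two lemmas are standard.

\begin{lem}\label{gor}
If $X$ is aCM and $s$-subcanonical, then it is aG. Any linear forms $\eta=(\eta_1,\dotsc,\eta_k)$ without common zeros on $X$ form a regular sequence on $S_X$, and $S_X/(\eta)$ is Artinian Gorenstein with socle in degree $s+k$.
\end{lem}

\begin{proof}
Both $S_X$ and its canonical module have depth $k\ge2$, so each is the module of twisted global sections of its sheaf. Hence the canonical module is $S_X(s)$, and $S_X$ is Gorenstein. The system of parameters $\eta$ is a regular sequence, and $A=S_X/(\eta)$ has canonical module $A(s+k)$ by \cite[Corollary 3.6.14]{BH}.
\end{proof}

Given independent linear forms $\eta$, we set $\bar T:=T/(\eta)$, and we denote by $\bar\fa$ the image in $\bar T$ of an ideal $\fa\subset T$.

\begin{lem}\label{reg}
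Let $\fa\subsetneq T$ be a homogeneous ideal. Then $\eta$ is a regular sequence on $T/\fa$ if and only if the surjection $\fa/(\eta)\fa\to\bar\fa$ is injective, that is, $\fa\cap(\eta)=(\eta)\fa$.
\end{lem}

\begin{proof}
The kernel is $\Tor_1^T(T/\fa,\bar T)$, the first Koszul homology of $\eta$ on $T/\fa$. In the graded case this vanishes exactly when the sequence is regular, see \cite[Theorem 16.5]{Mat}.
\end{proof}

\section{On subcanonical divisors}

\subsection{Apolarity}
Let $X$ and $\eta$ be as in Lemma \ref{gor}. Complete $\eta$ to a basis of $T_1$ by $\de_1,\dotsc,\de_f$, and let $\bar T=\CC[\de_1,\dotsc,\de_f]$ act on $\CC[x_1,\dotsc,x_f]$ by differentiation. By Macaulay's Lemma \cite[Lemma 2.12]{IK} there is a form $F_\eta$ of degree $s+k$, unique up to a scalar, with
\[
\bar I_X=F_\eta^\perp:=\{D\in\bar T\mid D\cdot F_\eta=0\}.
\]
It is \emph{Fermat} if $F_\eta=x_1^{s+k}+\dotsb+x_f^{s+k}$ for a suitable choice of the $\de_i$ and of the dual variables $x_i$.

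Let $\Gamma$ be the set of the $f$ coordinate points of $\p^{f-1}=V(\eta)$. Its ideal is
\[
I_\Gamma=(\de_i\de_j\mid i\ne j)\subset\bar T.
\]
If $e_{ij}=e_{ji}$ stands for the generator $\de_i\de_j$, the relations among these generators are generated by
\begin{equation}\label{syz}
\de_le_{ij}-\de_je_{il},\qquad i,j,l\text{ distinct}.
\end{equation}
Indeed, as for any monomial ideal, the relations are spanned by the differences of two ways of writing one monomial $M$ as a multiple of a generator. Here each way is the choice of two distinct variables dividing $M$. Any two choices are joined by changing one variable at a time, and each such change is a multiple of a relation \eqref{syz}.

\subsection{$1$-codimensional varieties in cones}

\begin{lem}\label{cone}
Let $Y\subset\p^N$ be a $k$-dimensional cone such that $S_Y$ is a normal Cohen-Macaulay domain. Then every locally Cohen-Macaulay subvariety $X\subset Y$ of codimension one is aCM.
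\end{lem}

\begin{proof}
Let $\hat X\subset\hat Y\subset\A^{N+1}$ be the affine cones. Since $Y$ is a cone, we can write $\hat Y=Z\times\A^1$, with $Z$ normal. The translation $\tau(z,w)=(z,w+1)$ is an automorphism of $\hat Y$, and takes the origin $o$ to a point $q\ne o$. Consider the sequence
\begin{equation}\label{ideal}
0\to\II\to\OO_{\hat Y}\to\OO_{\hat X}\to0,\qquad \II=\OO_{\hat Y}(-\hat X).
\end{equation}
Away from $o$, the variety $\hat X$ is a $\CC^*$-bundle over $X$, so it is Cohen-Macaulay. Thus $\OO_{\hat X,q}$ is zero or has depth $k$. As $\hat Y$ is Cohen-Macaulay of dimension $k+1$, the depth lemma applied to \eqref{ideal} gives $\depth\II_q=k+1$.

The pull-back $\Cl(Z)\to\Cl(Z\times\A^1)$ is an isomorphism \cite[Proposition II.6.6]{H}. So $\hat X$ is linearly equivalent to a divisor $D\times\A^1$, which is fixed by $\tau$. Therefore $\tau^*\II\cong\II$, and
\[
\depth\II_o=\depth\II_q=k+1.
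\]
Now \eqref{ideal} gives $\depth\OO_{\hat X,o}\ge k$, which means that $X$ is aCM.
\end{proof}

\subsection{On aG subvarieties of a variety of minimal degree}

\begin{prop}\label{acm}
Let $Y\subset\p^N$ be a variety of minimal degree and of dimension $k>2$. Let $X\subset Y$ be a non-degenerate, locally Cohen-Macaulay, $s$-subcanonical subvariety of codimension one. Then $X$ is aG.
\end{prop}

\begin{proof}
By Lemma \ref{gor} it suffices to show that $X$ is aCM. By Lemma \ref{cone} we may assume that $Y$ is a smooth quadric or a smooth scroll. Let $H$ be the hyperplane class. We claim that $\OO_Y(-X)$ is a twist of $\OO_Y$ or of $\omega_Y$.

On a smooth quadric of dimension $>2$ we have $\pic(Y)=\ZZ H$, so the claim is clear. On a smooth scroll $\pic(Y)=\ZZ H\oplus\ZZ R$, where $R$ is a fibre of $Y\to\p^1$ and $R^2=0$. Being non-degenerate, $X$ is not a fibre, so $a:=X\cdot R\cdot H^{k-2}>0$. Write
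\[
K_Y+X-sH=mH+cR\quad\text{in }\pic(Y).
\]
By adjunction this class is trivial on $X$. Intersecting it with $X\cdot R\cdot H^{k-3}$ gives $ma=0$. Intersecting it with $X\cdot H^{k-2}$ then gives $ca=0$. Hence $\OO_Y(-X)\cong\omega_Y(-s)$, as claimed.

Let $1\le i\le k-1$ and $j\in\ZZ$. Since $Y$ is aCM, $H^i(\II_Y(j))=H^i(\OO_Y(j))=0$, and by Serre duality $H^i(\omega_Y(j))=0$ too. So the sequence
\[
0\to\II_Y(j)\to\II_X(j)\to\OO_Y(jH-X)\to0
\]
gives $H^i(\II_X(j))=0$.
\end{proof}

\subsection{Fermat Macaulay polynomials}
In the next two propositions $X\subsetneq\p^N$ is non-degenerate, $s$-subcanonical and aG.

\begin{prop}\label{fermat}
If $X$ lies on a $k$-dimensional variety $Y$ of minimal degree, then $F_\eta$ is Fermat for general $\eta$.
\end{prop}

\begin{proof}
By Bertini's Theorem, $Y\cap V(\eta)$ consists of $f$ reduced points. Their ideal in $\bar T$ is $\bar I_Y$, because $Y$ is aCM. It contains no linear form, so the points span $\p^{f-1}$ and we can take them to be the coordinate points. Then $\de_i\de_j\in\bar I_Y\subset F_\eta^\perp$ for $i\ne j$, that is, $F_\eta=\sum\lambda_ix_i^{s+k}$. No $\lambda_i$ is zero, since $F_\eta^\perp=\bar I_X$ contains no linear form. Rescaling the $x_i$ gives the assertion.
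\end{proof}

\begin{prop}\label{lift}
Let $s+k>2$, and suppose that $F_\eta$ is Fermat for one $k$-tuple $\eta$ without common zeros on $X$. Then $X$ lies on a $k$-dimensional variety of minimal degree.
\end{prop}

\begin{proof}
Set $I:=I_X$, and let $J\subset I$ be the ideal generated by the space $I_2$ of quadrics. Write $F_\eta=\sum x_i^{s+k}$. Since $s+k>2$, the forms $\de_i^2\cdot F_\eta$ are linearly independent. So the quadrics of $\bar I=F_\eta^\perp$ are spanned by the $\de_i\de_j$ with $i\ne j$, and $\bar J=I_\Gamma$. Choose $Q_{ij}=Q_{ji}\in I_2$ with image $\de_i\de_j$.

By Lemmas \ref{gor} and \ref{reg} we have $I\cap(\eta)=(\eta)I$. In degree two, as $I_1=0$, this shows that the $Q_{ij}$ form a basis of $I_2$. In degree three it shows that, for distinct $i,j,l$,
\[
\de_lQ_{ij}-\de_jQ_{il}\ \in\ I_3\cap(\eta)=\eta_1I_2+\dotsb+\eta_kI_2\ \subset\ (\eta)J.
\]
Thus the classes of the $Q_{ij}$ in $J/(\eta)J$ satisfy the relations \eqref{syz}. Hence $\de_i\de_j\mapsto Q_{ij}$ defines a $\bar T$-linear map $\bar J\to J/(\eta)J$, and it is inverse to the natural surjection. By Lemma \ref{reg}, $\eta$ is a regular sequence on $T/J$.

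The quotient of $T/J$ by $\eta$ is $\bar T/I_\Gamma$, which is Cohen-Macaulay of dimension one and degree $f$. Therefore $T/J$ is Cohen-Macaulay, and defines a scheme of pure dimension $k$ and degree $f$. Let $Y$ be an irreducible component of this scheme which contains $X$, with its reduced structure. Then $Y$ is non-degenerate, of dimension $k$ and of degree at most $f$. So it is of minimal degree.
\end{proof}

We can now prove the following, of which the Main Theorem is a special case.

\begin{thm}\label{main}
Let $k>2$ and $s+k>2$. Let $X\subset\p^N$ be a non-degenerate, locally Cohen-Macaulay, $s$-subcanonical variety of dimension $k-1$. The following are equivalent:
\begin{enumerate}
\item $X$ is a codimension one subvariety of a rational normal scroll, of a quadric, or of a cone over the Veronese surface;
\item $X$ is aG and $F_\eta$ is Fermat of degree $s+k$ for general $\eta$;
\item $X$ is aG and $F_\eta$ is Fermat for some $\eta$ without common zeros on $X$.
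\end{enumerate}
\end{thm}

\begin{proof}
We have $X\ne\p^N$, since $s\ne-k$. As $X$ is non-degenerate, the theorem of del Pezzo and Bertini shows that (1) holds exactly when $X$ lies on a $k$-dimensional variety of minimal degree. So (1) implies (2) by Propositions \ref{acm} and \ref{fermat}. Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{lift}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The embedding by $|\cL|$ is non-degenerate. To have a crepant resolution means that $X$ is normal and has a resolution $\pi\colon\tilde X\to X$ with $K_{\tilde X}=\pi^*K_X$; in particular the singularities of $X$ are canonical. Canonical singularities are Cohen-Macaulay \cite[Theorems 5.22 and 5.10]{KM}, and here they are Gorenstein because $\omega_X$ is invertible. Hence Theorem \ref{main} applies, and $X$ is $s$-subcanonically regular if and only if it is aG.
\end{proof}

\begin{rmk}
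In \cite[\S3.5]{DZ} crepancy is imposed, for a Gorenstein divisor $X$ on a scroll, on the morphism from its strict transform in the standard resolution of the scroll. Since Gorenstein varieties are locally Cohen-Macaulay, Theorem \ref{main} covers this setting as well. Nor does it require $X$ to be general in its linear equivalence class.
\end{rmk}

\begin{rmk}\label{cubic}
If $F_\eta$ is Fermat, the Hilbert function of $S_X/(\eta)$ is $1,f,\dotsc,f,1$, so $\deg X=(s+k-1)f+2$. The proof in \cite{DZ} (we refer to the arXiv version) applies Castelnuovo's Lemma to a zero-dimensional section of $X$ in $\p^f$. That lemma needs $2f+3$ points, and for $s+k=3$ there are only $2f+2$. Proposition \ref{lift} treats all degrees $s+k\ge3$ alike.
\end{rmk}

\end{document}
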